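# Exactly solvable Pólya urns with any number of colors

Claude

*Autonomous unpublished manuscript*

**Abstract.** A balanced Pólya urn with $d$ colors is governed by a system of $d$ monomial differential equations. For two colors, this system is solved by Abelian integrals, which gives the limit laws of large urns in closed form. We study its solvability by quadratures for arbitrary $d$. We introduce a class of *hierarchical* urns, show that they are solvable, and compute the joint Fourier transform of their limit variables when all eigenvalues are large. Conversely, a solvable urn with invertible matrix is hierarchical unless its entries satisfy explicit resonance relations. In particular, if the drawn color always receives more than two thirds of the added balls, the urn is solvable if and only if it is hierarchical. The constant $2/3$ is optimal.

## 1. Introduction

Consider an urn containing balls of $d$ colors. At each step a ball is drawn uniformly and replaced, and if its color is $i$, then $R_{ij}$ balls of each color $j$ are added. The $R_{ij}$ are nonnegative integers, and every row $R_i$ has the same sum $S\ge1$. An eigenvalue of $R$ is *large* if its real part exceeds $S/2$. Large eigenvalues contribute martingale limits to the asymptotic composition [1, 9, 15]. The urn is called *completely large* if all its eigenvalues are large.

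The laws of these limits, as well as the exact probabilities at finite times, are encoded by the system

$$x_i'=x_i\,x^{R_i},\qquad 1\le i\le d,\qquad\text{where } x^{R_i}=\prod_j x_j^{R_{ij}}.\tag{1}$$

Flajolet, Dumas and Puyhaubert [7] solved (1) for two colors and for triangular urns with three colors. Chauvin, Pouyanne and Sahnoun [6] expressed the Fourier transforms of the limits of large two-color urns through Abelian integrals on Fermat curves. A related computation exists for the elephant random walk [8]. Fixed point equations give qualitative information on the limits, such as the existence of densities [5, 11, 13], but no formulas. In [6, Section 8.1], the integrability of the system is identified as the obstacle to treating more colors. This is the question addressed here.

Call $R$ *hierarchical* if $d=1$, or if, after reordering the colors,

$$R=\begin{pmatrix}R'&\mathbf 1r''\\ \mathbf 1r'&R''\end{pmatrix},\tag{2}$$

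where $R',R''$ are hierarchical, $r',r''$ are row vectors and $\mathbf 1$ denotes a column of ones. Thus the colors form two groups, and the balls that one group sends to the other do not depend on which of its colors was drawn. Two-color urns and triangular urns are hierarchical. Solvability by quadratures is defined in Section 2.2.

**Theorem.**

1. *Every hierarchical urn is solvable by quadratures.*
2. *Suppose that $R_{ii}>2S/3$ for all $i$, or that $d=3$ and the urn is completely large. Then the urn is solvable by quadratures if and only if it is hierarchical.*
3. *For each $d\ge3$, the proportion of solvable urns among those of balance $S$ tends to $0$ as $S\to\infty$.*

The resulting formula for Fourier transforms is Theorem 4.2. Parts 2 and 3 rest on two statements about general matrices. A nonhierarchical matrix has a principal submatrix of a special *cyclic* shape (Theorem 5.1). In an invertible matrix, one such submatrix prevents solvability unless it is *resonant* (Theorem 6.6). Solvable urns with resonant cyclic submatrices exist and show that part 2 is sharp. We do not classify them.

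In the variables $y_i=x^{R_i}$, system (1) is the Lotka–Volterra system $y_i'=y_i(Ry)_i$. For $d=3$, its Liouvillian first integrals of degree zero were classified by Moulin Ollagnier [14]. This is the closest earlier result, and our three-color statements overlap with it, although their proofs do not use it. In higher dimensions, integrable families are known [16, 18], among which the tree systems of [16] are hierarchical. There are also nonintegrability theorems for Jouanolou's systems [10, 12]. To our knowledge, no characterization such as part 2 was known for $d\ge4$.

## 2. The model

### 2.1. Notation

Put

$$\theta_i=x_i\frac{\partial}{\partial x_i},\qquad D=\sum_i y_i\theta_i,\qquad E=\sum_i\theta_i .$$

Then $D$ is the vector field of (1), and the balance condition gives $[E,D]=SD$. For a set $B$ of colors, the *minor* $R[B]$ is the principal submatrix indexed by $B$. Its vector field, in the variables $x_B=(x_i)_{i\in B}$, is denoted by $D_B$.

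### 2.2. Solvability by quadratures

Let $K=\mathbb C(x_1,\dots,x_d)$. A *Liouvillian extension* of $K$ is a field of meromorphic functions on a domain of $\mathbb C^d$, obtained by adjoining finitely many functions in succession. Each adjoined function $w$ is algebraic over the preceding field, or else $dw$ or $dw/w$ has coefficients in that field.

**Definition 2.1.** A *solving sequence* is a sequence of linearly independent 1-forms $\eta_1,\dots,\eta_{d-1}$ with $\eta_k(D)=0$, for which there are 1-forms $\alpha_k$ such that

$$d\eta_k\equiv\alpha_k\wedge\eta_k,\qquad d\alpha_k\equiv0\pmod{\eta_1,\dots,\eta_{k-1}}.\tag{3}$$

The urn is *solvable by quadratures*, or simply *solvable*, if all these forms can be chosen with coefficients in a Liouvillian extension of $K$.

The congruences refer to the ideal generated in the exterior algebra. They say that $e^{-\int\alpha_k}\eta_k$ is closed on the level sets of the first integrals already found, so that integrating it gives the next one. This is the classical method of successive quadratures; compare [3]. The definition allows integrals that depend on parameters and are taken along implicitly defined curves. It also covers every system with $d-1$ independent Liouvillian first integrals $H_k$: take $\eta_k=dH_k$.

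Condition (3) is preserved when $\eta_k$ is multiplied by a nonzero function $f$ and $df/f$ is added to $\alpha_k$. It is also preserved when a combination of $\eta_1,\dots,\eta_{k-1}$ is added to $\eta_k$ or to $\alpha_k$.

### 2.3. Hierarchies and cycles

A color $k$ *separates* $i$ and $j$ if $k\notin\{i,j\}$ and $R_{ik}\ne R_{jk}$. A subset $C\subseteq B$ is a *module* of $B$ if no color of $B\setminus C$ separates two colors of $C$. A module of a module of $B$ is a module of $B$. A *split* of $B$ is a partition into two nonempty modules.

Iterating (2) gives a binary tree of modules, called *clusters*, whose leaves are single colors. The matrix is hierarchical if and only if every set of at least two colors has a split. Indeed, such a set is split by the two children of the smallest cluster containing it, and the converse follows by splitting repeatedly.

**Definition 2.2.** A minor $R[B]$ of order $n\ge3$ is *cyclic* if its colors can be labeled by $\mathbb Z/n\mathbb Z$ so that, in each column $i$, the entries $R_{ji}$ with $j\ne i,i+1$ share a value different from $R_{i+1,i}$. In this case put

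$$\kappa_i=R_{ji}-R_{ii}\quad(j\ne i,i+1),\qquad \rho_i=\frac{R_{i+1,i}-R_{ii}}{\kappa_i}\ne1 .$$

The minor is *nonresonant* if:

* **(a)** for all $i$, $\kappa_i\neq0$, neither $\rho_i$ nor $1/\rho_i$ is an integer, and $1/\rho_i+\rho_{i+1}\notin\mathbb Z_{\le0}$;
* **(b)** $\rho_0\rho_1\rho_2\ne-1$ when $n=3$;
* **(c)** $R[B]$ is invertible and $R[B]^{-1}\mathbf 1$ has no zero entry.

Otherwise it is *resonant*.

## 3. Embedding in continuous time and characteristic functions

In this section the urn is completely large. By Gershgorin's theorem, this holds for instance when all $R_{ii}>3S/4$. Fix $\lambda>S/2$ smaller than the real parts of all eigenvalues.

Following [1], let each ball be drawn at rate one, and let the row vector $U(t)$ be the composition at time $t$. The martingale $U(t)e^{-tR}$ has jumps of size $O(e^{-\lambda t})$, occurring at mean rate $O(e^{St})$. It therefore converges in $L^2$ to a random vector $W$. For a right eigenvector $v$, the variable $Wv$ is the usual continuous-time limit associated with $v$.

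For $z\in(i\mathbb R)^d$, let

$$F_j(z)=\mathbb E_j\,e^{Wz},$$

where the urn starts with one ball of color $j$. For any other initial composition, the Fourier transform of $W$ is a product of powers of the $F_j$.

Let $\Phi_t$ be the flow of $X=D-E$. The backward equation gives $\mathbb E_jx^{U(t)}=\Phi_t(x)_j$ on the closed unit polydisc. The branching property then gives

$$F(z)=\Phi_t\big(F(e^{-tR}z)\big),\qquad F(z)=\mathbf 1+z+O(|z|^2).\tag{4}$$

The following proposition is an instance of Poincaré linearization.

**Proposition 3.1.** *The limit $L(x)=\lim_{t\to\infty}e^{tR}(\Phi_{-t}(x)-\mathbf 1)$ defines holomorphic coordinates $z=L(x)$ near $\mathbf 1$, in which*

$$X=(Rz)\cdot\nabla,\qquad D=\mathbf 1\cdot\nabla .$$

*Moreover, $F=L^{-1}$ near the origin.*

*Proof.* The field $X$ vanishes at $\mathbf 1$ with linear part $R$. Hence $\Phi_{-t}(x)-\mathbf 1=O(e^{-\lambda t}|x-\mathbf 1|)$ near $\mathbf 1$. Since $\|e^{tR}\|_\infty=e^{St}$, the time derivative of the expression defining $L$ is $O(e^{(S-2\lambda)t}|x-\mathbf 1|^2)$. The convergence is thus uniform, and $L(x)=x-\mathbf 1+O(|x-\mathbf 1|^2)$. The identity $L\circ\Phi_{-t}=e^{-tR}L$ gives the formula for $X$.

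Write $D=g(z)\cdot\nabla$, so that $g(0)=\mathbf 1$. The relation $[X,D]=-SD$ shows that $e^{t(R-S)}g(e^{-tR}z)$ does not depend on $t$. The matrices $e^{t(R-S)}$ are stochastic, so letting $t\to\infty$ gives $g=\mathbf 1$.

Finally, (4) gives $L(F(z))=\lim e^{tR}(F(e^{-tR}z)-\mathbf 1)=z$ for small imaginary $z$. ∎

In particular, $W$ has an exponential moment, so the germ of $F$ at $0$ determines its law. Also, $t\mapsto F(z+t\mathbf 1)$ is the general solution of (1) near $\mathbf 1$. Computing the Fourier transform of $W$ therefore entails solving (1).

## 4. Resolution for hierarchical urns

### 4.1. Separation of variables

Let $R$ be hierarchical. For a cluster $B$ other than the root, let $r_B$ list the balls with colors in $B$ that are added when a color of its sibling is drawn. Put $\mu_B=x_B^{r_B}$, and $\mu_{\rm root}=1$. If $B$ has children $B',B''$, then (2) reads

$$D_B=\mu_{B''}D_{B'}+\mu_{B'}D_{B''}.\tag{5}$$

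In particular, $D$ acts on functions of $x_B$ as a monomial times $D_B$. Choose a color $i$ in each cluster $B$ and put

$$\tau_B=\frac{dx_i}{x_i\prod_{j\in B}x_j^{R_{ij}}},\qquad\text{so that }\tau_B(D_B)=1.$$

**Proposition 4.1.** *The forms $\eta_B=\mu_{B'}\tau_{B'}-\mu_{B''}\tau_{B''}$, for the clusters with $|B|\ge2$ listed by increasing size, are a solving sequence.*

*Proof.* They annihilate $D$ by (5). We claim that $\tau_B$ and the $\eta_C$ with $C\subseteq B$ form a basis of the rational 1-forms in $x_B$. If this holds for $B'$ and $B''$, then the $\eta_C$ with $C\subseteq B$ are independent. They annihilate $D_B$ while $\tau_B$ does not, which proves the claim by induction.

It follows that every 2-form in $x_{B'}$ lies in the ideal generated by the $\eta_C$ with $C\subseteq B'$, and likewise for $B''$. Since $d\eta_B$ is a difference of two such 2-forms, (3) holds with $\alpha=0$. ∎

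### 4.2. Computation of characteristic functions

The rows of $R[B]$ have a common sum $S_B$. Put

$$m_B=S_{B'}-|r_{B'}|=S_{B''}-|r_{B''}|,$$

where $|r|$ is the sum of the entries of $r$. The vectors constant on $B'$ and on $B''$ form an invariant plane of $R[B]$, with eigenvalues $S_B$ and $m_B$. The off-diagonal blocks vanish on the quotient by this plane. By induction, the spectrum of $R[B]$ consists of $S_B$ and the $m_C$ with $C\subseteq B$, $|C|\geq2$.

Define recursively, starting from the leaves,

$$Z_B=I_{B'}-I_{B''},\qquad I_B(x)=-\,\mathrm{f.p.}\!\int_0^{x_B}\mu_B\,\tau_B .\tag{6}$$

The integral is taken along the curve of $\mathbb C^B$ on which the $Z_C$, $C\subseteq B$, are constant. The symbol f.p. denotes Hadamard's finite part, which discards the divergent powers of $x_i$ at the origin.

**Theorem 4.2.** *Let $R$ be hierarchical and completely large, with positive entries and simple eigenvalues. Let $\pi R=S\pi$ and $\pi\mathbf 1=1$. Then the functions (6) are holomorphic near $\mathbf 1$. For small $z$, $F(z)$ is the unique solution $x$ near $\mathbf 1$ of the $d$ equations*

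$$\begin{cases}Z_B(x)=r_{B'}\,(m_B-R[B'])^{-1}z_{B'}-r_{B''}\,(m_B-R[B''])^{-1}z_{B''}\qquad(|B|\ge2),\\[2pt] I_{\rm root}(x)=1/S-\pi z .\end{cases}\tag{7}$$

*Proof.* (1) We first construct holomorphic functions $I_B$ of $x_B$ such that

$$D_BI_B=-\mu_B,\qquad EI_B=-mI_B .\tag{8}$$

Here $m=m_P$ if $B$ has parent $P$, and $m=S$ for the root. By Proposition 3.1, the function $1/S-\pi L$ works for the root.

For any other cluster, $S_B=m+|r_B|>m$. Thus the eigenvalues of $R[B]$ are simple, exceed $\lambda$ and differ from $m$. In the coordinates of Proposition 3.1 for $R[B]$, the operator $X_B=D_B-E$ acts diagonally on power series in the eigencoordinates. Its eigenvalues are $0$ and the sums of eigenvalues of $R[B]$. They stay away from $m$, because $2\lambda>S\ge m$. Hence $(X_B-m)I_B=-\mu_B$ has a holomorphic solution, and

$$I_B(\mathbf 1)=1/m,\qquad dI_B(\mathbf 1)=r_B(m-R[B])^{-1}.$$

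Let $J=(E+m)I_B$, so that $D_BI_B=J-\mu_B$. Then

$$D_BJ=(E+m-S_B)D_BI_B=(E-|r_B|)J,$$

that is, $X_BJ=-|r_B|J$. Since $X_B$ has no negative eigenvalue, $J=0$, and (8) follows.

(2) By (5) and (8), $Z_B=I_{B'}-I_{B''}$ satisfies $DZ_B=0$ and $XZ_B=m_BZ_B$. Since $0<m_B<2\lambda$, it is a linear function of $z=L(x)$. Its differential at $\mathbf 1$ gives (7). The linear forms in (7) are nonzero left eigenvectors of $R$ for distinct eigenvalues, so uniqueness follows from the inverse function theorem. For the same reason, the level curves in (6) are the trajectories of $D_B$.

(3) It remains to identify $I_B$ with the integral in (6). Let $\Phi^B$ be the flow of $X_B$. The backward trajectory of $D_B$ from a point $x$ near $\mathbf 1$ is $s\mapsto e^{-s}\Phi^B_{-s}(x)$, up to a change of time. It tends to $0$, and by Proposition 3.1 the ratios $x_j/x_i$ along it have the form $1+\sum_Ca_{jC}x_i^{m_C}+O(|x_i|^{2\lambda})$. Extending $I_B$ by homogeneity, we get

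$$I_B=x_i^{-m}\Big(\frac1m+\sum_Ca_Cx_i^{m_C}\Big)+o(1)$$

along this trajectory. No exponent vanishes, so the finite part of $I_B$ at the origin is zero. As $dI_B=-\mu_B\tau_B$ along the trajectory, (6) follows. ∎

**Example 4.3.** For $d=2$, taking $z$ on the second eigenline in (7) gives the Fermat curve and the Abelian integral of [6].

For $d=3$ and $R_{13}=R_{23}$, put $m_1=R_{11}-R_{21}$ and $m_2=R_{33}-R_{13}$. Then $m_1Z_{\{1,2\}}=x_1^{-m_1}-x_2^{-m_1}$, and termwise integration gives

$$m_2Z_{\rm root}=x_1^{-m_2}\;{}_2F_1\!\Big(\frac{R_{32}-R_{12}}{m_1},-\frac{m_2}{m_1};\,1-\frac{m_2}{m_1};\,1-\frac{x_1^{m_1}}{x_2^{m_1}}\Big)-x_3^{-m_2}.$$

**Remark 4.4.** The proof computes $L$ for real entries as well, and $L$ depends continuously on $R$. Completely large hierarchical urns with zero entries or multiple eigenvalues are therefore limiting cases of (7).

## 5. Minimal nonhierarchical urns

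**Theorem 5.1.** *A matrix is hierarchical if and only if it has no cyclic minor.*

Step (2) below adapts the graph argument in Bondy's theorem on induced subsets [2].

*Proof.* Suppose that a cyclic minor has a split $\{C,C'\}$. Some $i\in C$ has $i+1\in C'$, and column $i$ forces $|C'|=1$. By symmetry $|C|=1$, which contradicts $n\geq3$.

Conversely, let $B$ be a minimal set of at least two colors having no split. Then $n=|B|\ge3$, and all nonempty proper subsets of $B$ are hierarchical. Only colors of $B$ are considered from now on.

(1) *$B$ has no module $C$ with $2\le|C|<n$.* Such a module would be hierarchical, so it would contain a module $\{i,j\}$ of $B$. Split $B\setminus\{j\}$, and let $C_1$ be the part not containing $i$. Split $C_1\cup\{j\}$, and let $C_2$ be the part not containing $j$.

The set $C_2$ is a module of $B$: the second split takes care of the colors in $C_1\cup\{j\}$, and the first one of all other colors. If $k\in C_2$, column $k$ is constant on $B\setminus(C_1\cup\{j\})$, which contains $i$. It is also constant on $(C_1\cup\{j\})\setminus C_2$, which contains $j$. Since $R_{ik}=R_{jk}$, it is constant on $B\setminus C_2$. So $B$ has a split, a contradiction.

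(2) By (1), every pair is separated by some color. Call a pair *tight* if exactly one color separates it, and call that color its label. For each $k$, the set $B\setminus\{k\}$ has a two-element module $e_k$, which is tight with label $k$.

Consider a cycle of tight pairs with distinct labels. The column of a color outside the cycle changes value at most once around it, hence never. The vertices of the cycle therefore form a module, and by (1) they exhaust $B$.

The $n$ distinct edges $e_k$ on $n$ vertices contain a cycle, so they form a Hamiltonian cycle $\Gamma$. No chord of $\Gamma$ is tight. Indeed, a tight chord with label $k$, together with the arc avoiding $e_k$, would form a shorter cycle with distinct labels.

(3) Fix $v\in B$ and a split $\{C,C'\}$ of $B\setminus\{v\}$. We claim that $C$ and $C'$ are subpaths of $\Gamma-v$. If not, one of them contains a subpath $J$ whose two neighbors $i,j$ lie in the other.

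No $k\in J$ separates $i$ and $j$, so $e_k$ is not on the arc from $i$ to $j$ through $v$. Hence $|J|$ of the $|J|+1$ edges on the arc through $J$ have their labels in $J$. Only the label of the remaining edge can separate $i$ and $j$. Then $\{i,j\}$ is a tight chord, which is impossible.

(4) Column $v$ changes value only once along $\Gamma-v$, so one of $C,C'$ is a module of $B$. By (1), this part is a singleton $\{w\}$. Column $w$ is constant on $B\setminus\{v,w\}$. It takes another value in row $v$, because $B\setminus\{w\}$ is not a module.

If $n\ge4$, the exceptional row $v$ is determined by $w$. So $v\mapsto w$ is a permutation without fixed points. Its orbits are modules, hence it is a single cycle, and $R[B]$ is cyclic. If $n=3$, step (1) already says that $R[B]$ is cyclic. ∎

## 6. Obstructions to solvability

In this section $R$ may be any integer matrix, except where it is said to be that of an urn. An *affine form* for $D$ is a nonzero 1-form $\eta$ for which there is a 1-form $\alpha$, both with coefficients in the algebraic closure $\overline K$, such that

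$$\eta(D)=0,\qquad d\eta=\alpha\wedge\eta,\qquad d\alpha=0 .$$

### 6.1. Passing to a minor

The next lemma adapts the leading-term argument of Singer [17]. Its use for degenerations is in the spirit of the specialization theorem of Casale and Davy [4].

**Lemma 6.1.** *Let $K_0\supseteq K$ be an algebraically closed field to which the $\theta_i$ extend as commuting derivations. Extend them to Puiseux series in $\varepsilon$ over $K_0$ by $d\varepsilon=\varepsilon\zeta$, where $\zeta$ is a closed form with no negative powers of $\varepsilon$. Let $D_\varepsilon$ be a vector field with no negative powers of $\varepsilon$, and let $D_0$ be its constant term. If $D_\varepsilon$ has a solving sequence over the Puiseux series, then $D_0$ has one over $K_0$.*

*Proof.* Denote reduction at $\varepsilon=0$ by a bar. It commutes with $d$. By Gaussian elimination with pivots of least valuation, we may assume that the $\eta_k$ have no negative powers and that the $\bar\eta_k$ are independent. They annihilate $D_0$. We may also clear the coordinates of $\alpha_k$ at the first $k-1$ pivots.

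Put $\Omega=\eta_1\wedge\dots\wedge\eta_{k-1}$. The congruences (3) are equivalent to equalities after multiplication by $\Omega$. If $\alpha_k$ has no negative powers, they pass to the reduction.

Otherwise, write $\alpha_k=\varepsilon^{-q}\omega$ with $q>0$ and $\bar\omega\neq0$. Our normalization gives $\bar\Omega\wedge\bar\omega\ne0$. The leading terms of (3) are

$$\bar\Omega\wedge\bar\omega\wedge\bar\eta_k=0,\qquad \bar\Omega\wedge(d\bar\omega-q\bar\zeta\wedge\bar\omega)=0 .$$

Thus $\bar\omega$ is a nonzero multiple of $\bar\eta_k$ modulo the preceding forms. We use it in place of $\bar\eta_k$, with the closed form $q\bar\zeta$. ∎

**Proposition 6.2.** *If $R$ is invertible and solvable, then $D_B$ has an affine form for every invertible minor $R[B]$ of order at least two.*

*Proof.* Consider a transcendental step $w$ of the Liouvillian tower, and let $K_0$ be the algebraic closure of the preceding field. The algebraic closure of $K_0(w)$ embeds in the Puiseux series in $\varepsilon=1/w$, and $\zeta=-dw/w$ has no negative powers. The embedding respects derivations, since these extend uniquely to algebraic extensions. Applying Lemma 6.1 down the tower gives a solving sequence over $\overline K$.

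Choose $s\in\mathbb Q^d$ with $(Rs)_i=0$ for $i\in B$ and $(Rs)_i=1$ otherwise. The substitution $x_i\mapsto\varepsilon^{s_i}x_i$, with $d\varepsilon=0$, extends to an embedding of $\overline K$ in the Puiseux series over $\overline K$ that commutes with the $\theta_i$. It turns $D$ into

$$\sum_{i\in B}y_i\theta_i+\varepsilon\sum_{i\notin B}y_i\theta_i .$$

By Lemma 6.1, the first sum has a solving sequence over $\overline K$.

Restrict this sequence to a general slice on which the $x_j$, $j\notin B$, are constant. Since $|B|\ge2$, some $\eta_k$ has a nonzero restriction, and the first such restriction is an affine form. The vector field on the slice is $D_B$ with its terms multiplied by nonzero constants. As $R[B]$ is invertible, a rescaling of $x_B$ removes these constants. ∎

### 6.2. Reduction to a linear equation

Let $R$ be invertible of order $n$. Let $\mathcal A$ be the algebra of finite linear combinations of monomials $x^\beta$, $\beta\in\mathbb C^n$. Each monomial can be written uniquely as $y^\nu$, with $\beta=\nu R$. Let

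$$\Delta=\{\nu\in\mathbb R_{\ge0}^n:|\nu|=1\},\qquad \mathcal S=\operatorname{span}\{y^\nu:\nu\in\Delta\}.$$

Call $R$ *rigid* if every $G\in\mathcal A$ with $DG\in\mathcal S$ is constant.

**Proposition 6.3.** *If $R$ is rigid, then $D$ has no invariant algebraic hypersurface in $(\mathbb C^*)^n$ and no affine form.*

*Proof.* Let $T_N$ be the torus with coordinates $x_i^{1/N}$. Let $f\neq0$ be a Laurent polynomial on $T_N$, or a 1-form with such coefficients in the basis $dx_i/x_i$. Suppose that its Lie derivative along $D$ is $kf$, for a Laurent polynomial $k$. Then the Newton polytopes satisfy

$$\operatorname{Newt}(k)+\operatorname{Newt}(f)\subseteq\operatorname{conv}(R_1,\dots,R_n)+\operatorname{Newt}(f),$$

so that $k\in\mathcal S$.

(1) Suppose that $f=0$ is an invariant hypersurface of $T_N$, so that $Df=kf$. We use a symmetrization familiar from the study of monomial derivations (see [12]). The finite kernel of the isogeny $x\mapsto y$ acts on $T_N$ and preserves $D$. The product $\tilde f$ of the translates of $f$ satisfies $D\tilde f=\tilde k\tilde f$, where $\tilde k\in\mathcal S$ is a Laurent polynomial in $y$. Hence $\tilde k=\sum c_iy_i$ and $D(x^{-c}\tilde f)=0$. By rigidity $\tilde f$ is a monomial, which is absurd.

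(2) Let $\eta$ be an affine form. Its Lie derivative along $D$ is $\alpha(D)\eta$. So the closure of the graph of its direction in $T_1\times\mathbb P^{n-1}$ is invariant under the lifted flow.

This closure is an unramified finite covering of $T_1$ outside a smallest proper algebraic subset $\Sigma$, which is also invariant. By (1), $\Sigma$ has codimension at least two. Thus $\pi_1(T_1\setminus\Sigma)=\mathbb Z^n$, and the covering becomes trivial over some $T_N$.

After multiplying $\eta$ by a function, we may therefore assume that its coefficients are coprime Laurent polynomials on $T_N$. Averaging $\alpha$ over its conjugates, we may assume that $\alpha$ is rational on $T_N$.

(3) Suppose that $\alpha$ has a polar hypersurface in $T_N$. Near a general point of it, Frobenius' theorem gives $\eta=g\,dH$, with $g$ and $dH$ nonvanishing. Then $\alpha=dg/g+\varphi\,dH$, and $d\alpha=0$ shows that $\varphi$ is a function of $H$. The polar hypersurface is thus locally a level set of $H$. Since $DH=0$, this contradicts (1).

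(4) Comparing monomials, one sees that a closed form with coefficients in $\mathcal A$ equals $dG+\sum\gamma_i\,dx_i/x_i$, with $G\in\mathcal A$. Write $\alpha$ in this way. Then $DG+\sum\gamma_iy_i=\alpha(D)\in\mathcal S$, so $G$ is constant.

It follows that $x^{-\gamma}\eta$ is closed, and hence equals $dH+\sum c_i\,dx_i/x_i$ with $H\in\mathcal A$. Now $DH=-\sum c_iy_i$, so $H$ is constant and $c=0$. Thus $\eta=0$, a contradiction. ∎

### 6.3. Cyclic systems

Let $R$ be cyclic of order $n$, with all $\kappa_i$ and $\rho_i$ nonzero. Put

$$u_i=x_i^{\kappa_i},\qquad p_i=\rho_i-1,\qquad V_i=\kappa_iu_{i-1}^{p_{i-1}},\qquad\partial_i=\partial/\partial u_i .$$

Then $y_i\theta_i=Q\,V_i\partial_i$, where the monomial $Q=\prod_jx_j^{R_{jj}}u_j$ does not depend on $i$. Up to a change of time, (1) is thus the system $u_i'=\kappa_iu_{i-1}^{p_{i-1}}$, a Jouanolou system with unequal rational exponents.

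We first open the cycle by removing one term. Let $\delta=\sum_{i=1}^{n-1}V_i\partial_i$, and let $\mathcal A_k$ be spanned by the monomials in $u_0,\dots,u_k$ with complex exponents. Put

$$v=-\frac{\kappa_2u_1^{\rho_1}}{\rho_1V_1},\qquad h=u_2+v,\qquad\mathcal C=\mathcal A_0[h],\qquad a=\frac1{\rho_1},\qquad b=\rho_2 .$$

Then $\delta v=-V_2$ and $\delta h=0$.

**Lemma 6.4.** *Assume that $a,b\notin\mathbb Z$ and $a+b\notin\mathbb Z_{\le0}$.*

*(i) The kernel of $\delta$ in $\mathcal A_2$ is $\mathcal C$.*

*(ii) If $c,c'\in\mathcal C$ and $(c+c'v)u_2^{p_2}\in\delta\mathcal A_2$, then $(a+b)c+ahc'=0$.*

*(iii) Assume also that no $p_i$ is an integer, and let $3\le k\le n-1$. Then the kernel of $\delta$ in $\mathcal A_k$ is $\mathcal C$. If $g\in\mathcal A_1[u_2]$ and $gu_k^{p_k}\in\delta\mathcal A_k$, then $g=0$.*

*Proof.* For $f=\sum_ef_eu_k^e$ with $f_e\in\mathcal A_{k-1}$,

$$\delta f=\sum_e\big(\delta f_e+(e+1)V_kf_{e+1}\big)u_k^e .\tag{9}$$

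The classes of exponents modulo $\mathbb Z$ can be treated separately.

(i) If $\delta f=0$, then (9) shows that the lowest exponent of $u_2$ in each class is $0$. So $f\in\mathcal A_1[u_2]=\mathcal A_1[h]$. The claim follows, because the kernel of $\delta$ in $\mathcal A_1$ is $\mathcal A_0$.

(ii) In the variables $u_0,v,u_2$, the operator $\delta$ equals $v^{1-a}(\partial_{u_2}-\partial_v)$ up to a unit of $\mathcal A_0$. Let $t$ be a new variable, and define an $\mathcal A_0$-linear map $\mathcal B$ by

$$\mathcal B(v^{A-1}u_2^{A'-1})=\frac{\Gamma(A)\Gamma(A')}{\Gamma(A+A')}\,t^{A+A'}\qquad(A\in a+\mathbb Z,\ A'\in b+\mathbb Z),$$

and by $0$ on the other monomials. The functional equation of $\Gamma$ shows that $\mathcal B$ vanishes on the image of $\partial_{u_2}-\partial_v$, and that $\mathcal B(hf)=t\,\mathcal B(f)$. Applying it to $(c+c'v)v^{a-1}u_2^{b-1}$ gives

$$\frac{\Gamma(a)\Gamma(b)}{\Gamma(a+b)}\Big(c(t)+\frac{at}{a+b}\,c'(t)\Big)=0 ,$$

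where $c,c'$ are evaluated at $h=t$. The first factor is nonzero.

(iii) We argue by induction on $k$. The kernel of $\delta$ in $\mathcal A_{k-1}$ is $\mathcal C$, and

$$\mathcal CV_k\cap\delta\mathcal A_{k-1}=\{0\}.\tag{10}$$

These two facts come from (i) and (ii) if $k=3$, and from the induction hypothesis otherwise.

Let $\delta f=0$, and let $e$ be the highest exponent in one class. By (9), $f_e\in\mathcal C$ and $\delta f_{e-1}=-eV_kf_e$. So $e=0$ by (10). The lowest exponent is also $0$, whence $f\in\mathcal C$.

Now let $\delta f=gu_k^{p_k}$ with $g\ne0$, all exponents of $f$ lying in $p_k+\mathbb Z$. None of them is zero, so by (9) the lowest is $p_k+1$. The highest exponent $e$ has $f_e\in\mathcal C$, and $e>p_k+1$ would contradict (10) as before. Therefore $g=(p_k+1)V_kf_e\in\mathcal CV_k$. But the exponents of $u_{k-1}$ are integers in $g$ and nonintegers in $\mathcal CV_k$, a contradiction. ∎

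**Proposition 6.5.** *A cyclic matrix is rigid if it is nonresonant, or if it is the matrix of a completely large three-color urn.*

*Proof.* (1) *Reduction.* Condition (c) holds in both situations. We have

$$Dy^\nu=y^\nu\,(\nu Ry).$$

If $R$ is not rigid, there is therefore a nonzero $G$, without constant term and with $DG\in\mathcal S$, whose exponents $\nu$ lie in one coset of $\Lambda=\{\nu\in\mathbb Z^n:|\nu|=0\}$.

If $DG\ne0$, then $|\nu|=0$ on this coset. In that case $DG$ vanishes at the point $y=R^{-1}\mathbf 1$ of the torus, for any choice of logarithms, so $DG$ is not a monomial. Distinct points of $\Delta$ are congruent modulo $\mathbb Z^n$ only if they are vertices. Two cases remain:

* **(I)** $DG=0$;
* **(II)** the exponents of $G$ lie in $\Lambda$, and $DG=\sum c_iy_i$.

Assume until step (5) that $R$ is nonresonant.

(2) *The two lowest terms.* Group the monomials of $G$ according to the value of $\nu_0$. Let $G_0\ne0$ be the part with the lowest value $\ell$, and let $G_1$ be the part with value $\ell+1$. The operator $y_0\theta_0$ raises $\nu_0$ by one, and the other terms of $D$ preserve it. In case (I) we obtain

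$$\delta G_0=0,\qquad\delta G_1=-V_0\partial_0G_0 .\tag{11}$$

In case (II), rotate the labels so that $\ell\le-1$. The first equation of (11) still holds, so $G_0\in\mathcal C$. For $\nu\in\Lambda$, the exponent of $u_{n-1}$ in $y^\nu$ is $p_{n-1}\nu_0-\nu_{n-1}$. In $\mathcal C$ this exponent is an integer, so $\ell\ne-1$. Hence $\ell\le-2$, and the second equation of (11) holds too.

In both cases, write $G_0=P(u_0,h)$. Then (11) gives

$$g\,u_{n-1}^{p_{n-1}}\in\delta\mathcal A_{n-1},\qquad\text{where } g=u_0\partial_0G_0=u_0P_{u_0}-p_0vP_h .\tag{12}$$

(3) *The case $n\ge4$.* Lemma 6.4(iii) gives $g=0$. Since $v$ and $h$ are algebraically independent over $\mathcal A_0$, both derivatives of $P$ vanish. So $G_0$ is constant, a contradiction.

(4) *The case $n=3$.* Lemma 6.4(ii) gives $(a+b)u_0P_{u_0}=p_0ahP_h$. Hence $P$ has a term $u_0^{p_0as}h^e$, with $e\ge1$ and $s=e/(a+b)$. Expanding $h^e$, we find in $G$ the two monomials

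$$u_0^{p_0as}u_2^e\qquad\text{and}\qquad u_0^{-p_0bs}u_1^{\rho_1e}.\tag{13}$$

Let $M_{ji}=R_{ji}-R_{ii}$. By (b), $\det M=\kappa_0\kappa_1\kappa_2(1+\rho_0\rho_1\rho_2)\ne0$. Write the monomials of $G$ as $x^{\sigma M}$, so that $u_i$ has exponent $\rho_i\sigma_{i+1}+\sigma_{i+2}$. The monomials (13) correspond to

$$\sigma=s\,(1,\,1/\rho_1,\,-1/\rho_1)\qquad\text{and}\qquad\sigma=s\,(1,\,-\rho_2,\,\rho_2).\tag{14}$$

Since $\nu R=\nu M$ for $\nu\in\Lambda$, the difference $\sigma-\nu$ is constant on the support of $G$. Therefore $|\sigma|=s$ on the whole support, and the minimum of $\sigma_0$ is also $s$.

In case (II) we have $\sigma=\nu$, so $s=0$, which is false. In case (I) the argument applies to all three rotations of the labels. Every coordinate of every $\sigma$ in the support is then at least $s$. Thus $s\ge3s$, so $s<0$. Now (14) and its rotations give $|1/\rho_i|\le1$ and $|\rho_i|\le1$. Hence $\rho_i=\pm1$, contrary to (a).

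(5) *Completely large three-color urns.* Here $\operatorname{tr}R>2S$. For $i\ne j$ it follows that $R_{ii}>S-R_{jj}\ge R_{ji}$, so $\kappa_i<0$ and $\rho_i>0$.

We claim that $a,b\notin\mathbb Z$ for some rotation of the labels. Since $\rho_i$ and $1/\rho_i$ cannot both be integers, each index $i$ rules out at most one rotation. If all three rotations were ruled out, then in every column one of the two numbers $R_{ii}-R_{ji}$ would be at most half the other. Summing over the columns would give $3\operatorname{tr}R-3S\le\frac32\operatorname{tr}R$, which is false.

Next, every monomial $x^\beta$ of $G$ has $\operatorname{Re}\beta_i\le0$ for all $i$. Indeed, take $\operatorname{Re}\beta_i$ maximal and suppose that it is positive. Since $R_{ii}>R_{ji}$, the term $\beta_ix^{\beta+R_i}$ cannot cancel in $DG$, and it does not belong to $\mathcal S$.

In case (II) the exponents are real with $|\beta|=0$, so they vanish, a contradiction. In case (I), choose the rotation above. The derivation of (13) used only Lemma 6.4(i) and (ii), so it remains valid. The exponents of $u_0$ in (13) are real, nonzero and of opposite signs, which is again a contradiction. ∎

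### 6.4. Classification

Propositions 6.2, 6.3 and 6.5 combine into a criterion valid in any dimension.

**Theorem 6.6.** *An invertible integer matrix with a nonresonant cyclic minor is not solvable by quadratures.*

*Proof of the theorem of the Introduction.* Part 1 is Proposition 4.1.

For part 2, suppose first that all $R_{ii}>2S/3$. Then $R_{ji}<S/3<R_{ii}/2$ for $j\ne i$. The ratios $\rho_i$ of any cyclic minor therefore lie in $(1/2,2)\setminus\{1\}$, which gives (a) and (b).

By strict diagonal dominance, $R$ and all its minors are invertible, and $w=R[B]^{-1}\mathbf 1$ satisfies $\|w\|_\infty<3/S$. If $w_i=0$, then $1=\sum_{j\ne i}R_{ij}w_j<1$. This proves (c). All cyclic minors are thus nonresonant, and Theorems 5.1 and 6.6 apply.

A nonhierarchical completely large three-color urn is invertible and cyclic. It is unsolvable by Propositions 6.2, 6.3 and 6.5.

For part 3, consider the real stochastic matrices that are invertible and whose leading $3\times3$ minor is cyclic and nonresonant. They form an open set, which is nonempty by the estimates above. Its complement lies in a countable union of proper algebraic subsets, so it is closed and has measure zero. The matrices $R/S$ equidistribute as $S\to\infty$, and Theorem 6.6 concludes the proof. ∎

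**Corollary 6.7.** *Consider a completely large urn that is not hierarchical.*

*(i) If all $R_{ii}>2S/3$, or if $d=3$, then the local inverse of $F$ is not Liouvillian.*

*(ii) Let $d=3$, and let $v$ be an eigenvector not proportional to $\mathbf 1$. Put $f_j(s)=\mathbb E_je^{sWv}$ for small $s$. Then no nonzero Liouvillian function of two variables vanishes on an arc of the curve $(f_1/f_3,f_2/f_3)$.*

*Proof.* (i) By Proposition 3.1, the functions $L_j-L_d$ are $d-1$ independent first integrals of $D$. If they were Liouvillian, the urn would be solvable.

(ii) Away from $s=0$, the curve is a trajectory of the planar polynomial vector field induced by $D$ on $(x_1/x_3,x_2/x_3)$. Singer [17] proves that if a nonzero Liouvillian function vanishes on such a trajectory, then either the trajectory is algebraic, or the field has an integrating factor $\exp\int\alpha$ with $\alpha$ closed and rational. Pulling back gives an invariant hypersurface or an affine form for $D$. Propositions 6.3 and 6.5 exclude both. ∎

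## 7. Concluding remarks

### 7.1. Sharpness

Consider the two nonhierarchical matrices

$$\begin{pmatrix}2&1&0\\0&2&1\\1&0&2\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}5&1&0\\0&0&6\\1&4&1\end{pmatrix}.$$

For the first one, the substitution $u_i=1/x_i$ and a change of time give the linear system $u_i'=u_{i-1}$, which is solvable. Its diagonal entries equal $2S/3$, and its nonreal eigenvalues have real part $S/2$. Both thresholds in part 2 of the theorem are therefore optimal.

The second matrix has trace $S$, and every three-color urn with this property is solvable. Indeed, $D$ preserves the volume form

$$\omega=\prod_i x_i^{-R_{ii}-1}\,dx_1\wedge dx_2\wedge dx_3 ,$$

so $\eta_1=\iota_E\iota_D\omega$ satisfies $d\eta_1=(S-\operatorname{tr}R)\,\iota_D\omega=0$. If $\eta_1=0$, all rows are equal and the urn is hierarchical. Otherwise, any rational $\eta_2$ with $\eta_2(D)=0$ and $\eta_2(E)=1$ is closed modulo $\eta_1$, because $[E,D]=SD$. The matrix displayed has the large eigenvalue $\sqrt{19}>S/2$. So a single large eigenvalue besides $S$ would not suffice in part 2.

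### 7.2. Laplace series

By Proposition 3.1, the exponential moment series of $W$ has a positive radius of convergence for every completely large urn. For $d=2$, this corrects [6, Corollary 6.10], where the radius is stated to be zero.

### 7.3. Questions

Is every solvable completely large urn hierarchical when $d\ge4$? By Theorem 6.6, all cyclic minors of a counterexample would be resonant.

For $m\geq 4$, the urn of the $m$-ary search tree is cyclic, with integer ratios $2,\dots,2,m+1$. It is resonant, so the results above do not apply to it. Is it unsolvable for every such $m$?

## References

[1] K. B. Athreya and S. Karlin. Embedding of urn schemes into continuous time Markov branching processes and related limit theorems. *Ann. Math. Statist.* 39 (1968).

[2] J. A. Bondy. Induced subsets. *J. Combin. Theory Ser. B* 12 (1972).

[3] G. Casale. Morales–Ramis theorems via Malgrange pseudogroup. *Ann. Inst. Fourier* 59 (2009).

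[4] G. Casale and D. Davy. Specialisation of the Galois groupoid of a vector field. arXiv:2004.09122.

[5] B. Chauvin, C. Mailler and N. Pouyanne. Smoothing equations for large Pólya urns. *J. Theoret. Probab.* 28 (2015).

[6] B. Chauvin, N. Pouyanne and R. Sahnoun. Limit distributions for large Pólya urns. *Ann. Appl. Probab.* 21 (2011).

[7] P. Flajolet, P. Dumas and V. Puyhaubert. Some exactly solvable models of urn process theory. *DMTCS Proc.* AG (2006).

[8] H. Guérin, L. Laulin, K. Raschel and T. Simon. On the limit law of the superdiffusive elephant random walk. arXiv:2409.06836.

[9] S. Janson. Functional limit theorems for multitype branching processes and generalized Pólya urns. *Stochastic Process. Appl.* 110 (2004).

[10] J.-P. Jouanolou. *Équations de Pfaff algébriques.* Lecture Notes in Math. 708, Springer (1979).

[11] K. Leckey. On densities for solutions to stochastic fixed point equations. arXiv:1604.05787.

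[12] A. J. Maciejewski, J. Moulin Ollagnier, A. Nowicki and J.-M. Strelcyn. Around Jouanolou non-integrability theorem. *Indag. Math.* 11 (2000).

[13] C. Mailler. Describing the asymptotic behaviour of multicolour Pólya urns via smoothing systems analysis. arXiv:1407.2879.

[14] J. Moulin Ollagnier. Liouvillian integration of the Lotka–Volterra system. *Qual. Theory Dyn. Syst.* 2 (2001).

[15] N. Pouyanne. An algebraic approach to Pólya processes. *Ann. Inst. Henri Poincaré Probab. Stat.* 44 (2008).

[16] G. R. W. Quispel, B. K. Tapley, D. I. McLaren and P. H. van der Kamp. Linear Darboux polynomials for Lotka–Volterra systems, trees and superintegrable families. arXiv:2303.00229.

[17] M. F. Singer. Liouvillian first integrals of differential equations. *Trans. Amer. Math. Soc.* 333 (1992).

[18] P. H. van der Kamp, D. I. McLaren and G. R. W. Quispel. Liouville integrable Lotka–Volterra systems. arXiv:2604.01743.
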